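\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{dsfont}
\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Which countable unions of intervals have Riesz spectra?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15}
\keywords{Riesz spectra, exponential systems, countable unions of intervals, equidecomposability, Cantor sets}

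\begin{document}

\begin{abstract}
Let $S$ be a bounded countable union of intervals whose boundary has finitely many accumulation points $a_1,\dots,a_m$. We prove that $L^2(S)$ has a Riesz basis of exponentials if and only if $\sum_j\one_S(a_j+u)$ is almost everywhere constant for small $u>0$ and for small $u<0$. The case $m=1$ is a recent theorem of Lee. For sets with an arbitrary countable boundary, we show that equidecomposability with an interval, by pieces with countable boundary, is sufficient for such a basis to exist, but not necessary. We also show that no bounded open or closed set whose essential boundary has positive measure admits such a basis; this includes every Cantor set of positive measure.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $S\subset\R$ be a bounded measurable set of positive measure. A set $\Lambda\subset\R$ is a \emph{Riesz spectrum} for $S$ if the functions $e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, form a Riesz basis of $L^2(S)$. We identify sets that differ by a null set. Accordingly, the \emph{boundary} $\partial S$ always means the essential boundary, that is, the closed set of points having no neighborhood on which $\one_S$ is almost everywhere constant.

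Kozma and Nitzan \cite{KN} constructed Riesz spectra for all finite unions of intervals. The existence results that apply to infinite unions involve arithmetic conditions. They cover sets that multi-tile by a lattice, by Grepstad and Lev \cite{GL14} and Kolountzakis \cite{Ko}; sets obtained from an interval by cutting and translating, with the length and the translations in a suitable group of rank two, by Grepstad and Lev \cite{GL18}; and split intervals with conditions on the gaps, by Asipchuk and Drezels \cite{AD}.

The first set without a Riesz spectrum was found by Kozma, Nitzan, and Olevskii \cite{KNO}, and it is a countable union of intervals. Balls and triangles were later excluded by Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan}. Adapting the method of \cite{OC}, Lee \cite{Lee} proved that there is no Riesz spectrum whenever $\partial S$ has exactly one accumulation point. He also noted that some tiles have two accumulation points, so that this statement does not extend as it stands.

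Our main result settles the problem for any finite number of accumulation points.

\begin{theorem}\label{thm:main}
Let $S\subset\R$ be a bounded measurable set of positive measure whose boundary has only finitely many accumulation points $a_1,\dots,a_m$. Then $S$ admits a Riesz spectrum if and only if, for some $\eps>0$, the function
\begin{equation}\label{eq:sigma}
\sigma(u)=\sum_{j=1}^m\one_S(a_j+u)
\end{equation}
is almost everywhere constant on $(0,\eps)$ and almost everywhere constant on $(-\eps,0)$.
\end{theorem}

For $m=1$ the condition never holds, which gives Lee's theorem. For $m=0$ it is empty; this case is the theorem of \cite{KN}, which our proof uses. The positions of the points $a_j$ play no role. For example, let $t_n$ decrease strictly to $0$, let $m\ge2$, and let $A_j$ be the union of the intervals $[t_{n+1},t_n)$ with $n\equiv j \pmod m$. Then every disjoint union $\bigcup_{j=1}^m(A_j+a_j)$ with distinct $a_j$ has a Riesz spectrum, and no nonempty proper subunion has one.

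We call two bounded sets \emph{equidecomposable} if one can be partitioned into finitely many pieces \emph{with countable boundary} which, after translations, partition the other. We will see that the condition in Theorem~\ref{thm:main} holds exactly when $S$ is equidecomposable with an interval. In this form, the existence part extends to all countable boundaries, and so does Lee's theorem. We write $\Sigma^{(\gamma)}$ for the Cantor--Bendixson derivative of order $\gamma$ of a closed set $\Sigma$; thus $\Sigma^{(1)}$ is the set of its accumulation points.

\begin{theorem}\label{thm:countable}
Let $S\subset\R$ be a bounded measurable set of positive measure with countable boundary.
\begin{enumerate}
\item[(a)] If $S$ is equidecomposable with an interval, then $S$ admits a Riesz spectrum.
\item[(b)] If $(\partial S)^{(\gamma)}$ is a single point for some ordinal $\gamma\ge1$, then $S$ admits no Riesz spectrum.
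\end{enumerate}
\end{theorem}

It is natural to expect the converse of (a). It is false already at the first Cantor--Bendixson rank not covered by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:example}
There are equidecomposable bounded sets $S$ and $S'$, with $(\partial S)^{(2)}$ and $(\partial S')^{(1)}$ finite, such that $S$ admits a Riesz spectrum and $S'$ does not. In particular, $S$ is not equidecomposable with an interval.
\end{theorem}

Our last result treats countable unions of intervals with a large boundary, and their complements.

\begin{theorem}\label{thm:fat}
If a bounded open or closed set $S\subset\R$ admits a Riesz spectrum, then $|\partial S|=0$. In particular, no nowhere dense compact set of positive measure admits a Riesz spectrum.
\end{theorem}

For orthogonal bases, certain Cantor sets of positive measure were excluded in \cite{KLM}.

The nonexistence proofs use the stationary projection method of Ortega-Cerd\`a \cite{OC} in the discrete form given by Lee \cite{Lee}. We choose the invariant measure to be ergodic. The eigenvalues of the shift are then simple, and the comparison of nested ranges in those papers can be replaced by a count of dimensions.

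The existence proofs are the main new part. We wrap $S$ around a circle slightly shorter than its diameter, so that a small set $O$ is covered twice. The integer frequencies then fail to see a copy of $L^2(O)$. To first order, a perturbation $n\mapsto n+\eta\tau(n)$ returns this copy to the circle through the Fourier multiplier $\tau$. With terms of very different sizes in $\tau$, we can use $O$ to collect the parts of $S$ near the accumulation points and to stack them until only finitely many intervals remain.

Section~\ref{sec:prelim} collects the preliminaries. The nonexistence statements are proved in Section~\ref{sec:non}, the existence statements in Section~\ref{sec:ex}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}. Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\T=\R/\Z$, $e(x)=e^{2\pi ix}$, $\hat f(\lambda)=\int f(x)e(-\lambda x)\,dx$, and $\pm A=A\cup(-A)$ for a set $A$. An isomorphism is a bounded linear bijection. By duality, $\Lambda$ is a Riesz spectrum for $S$ exactly when $f\mapsto\hat f|_\Lambda$ is an isomorphism from $L^2(S)$ onto $\ell_2(\Lambda)$. The existence of a Riesz spectrum is invariant under translations and dilations of $S$.

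\begin{theorem}[Kozma and Nitzan \cite{KN}]\label{thm:KN}
Every finite union of intervals in $[0,1]$ has a Riesz spectrum contained in $\Z$.
\end{theorem}

By the Paley--Wiener stability theorem \cite[Section~2.3]{KN}, a Riesz spectrum of a bounded set remains one under uniformly small perturbations. Rounding to $\frac1M\Z$ and dilating, we obtain the following.

\begin{lemma}\label{lem:rounding}
If a bounded set $S$ has a Riesz spectrum, then $\frac1MS$ has a Riesz spectrum contained in $\Z$ for all large $M$.
\end{lemma}

\begin{lemma}\label{lem:projections}
Let $P,P',Q$ be orthogonal projections on a Hilbert space.
\begin{enumerate}
\item[(a)] $P$ maps $\ran Q$ isomorphically onto $\ran P$ if and only if $\|P-Q\|<1$.
\item[(b)] If $PP'=P'P$, $\|P-Q\|<1$ and $\|P'-Q\|<1$, then $\rank P(I-P')=\rank P'(I-P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is classical and follows from $\|P-Q\|=\max\{\|(I-P)Q\|,\|(I-Q)P\|\}$; see \cite[Lemma~2.2]{OC}. In (b), $Q$ maps both $\ran P$ and $\ran P'$ isomorphically onto $\ran Q$. Hence both ranks equal the codimension of $Q(\ran PP')$ in $\ran Q$.
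\end{proof}

We next record some facts about a set $B\subset\T$ with countable boundary. We represent $B$ by the open set of points near which $\one_B=1$ almost everywhere. Its \emph{rank} is the least ordinal $\gamma$ for which $(\partial B)^{(\gamma)}$ is finite. Derivatives commute with finite unions of closed sets. Hence, for $\gamma\ge1$, the sets $A$ with $(\partial A)^{(\gamma)}=\emptyset$ form an algebra, and by compactness these are the sets of rank less than $\gamma$. If $\partial B$ is infinite, then $(\partial B)^{(1)}$ has an isolated point. On one side of that point, $\partial B$ is locally a monotone sequence of isolated points, which are alternately left and right endpoints of intervals of $B$.

Let $\cN$ be the additive group of functions on $\T$ generated by the characteristic functions of arcs and the differences $\one_A-\one_{A+\alpha}$, where $\partial A$ is countable and $\alpha\in\T$.

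\begin{lemma}\label{lem:balance}
Let $\varphi\in\cN$. Every finite subset of $\T$ lies in a finite set $X$ such that, for some $\eps>0$, the function $\sum_{x\in X}\varphi(x+u)$ is almost everywhere constant on each of $(0,\eps)$ and $(-\eps,0)$.
\end{lemma}

\begin{proof}
Write $\varphi$ as a step function plus a finite sum $\sum_i(\one_{A_i}-\one_{A_i+\alpha_i})$. Form a graph on $\T$ by joining $x$ to $x+\alpha_i$ whenever $x\in\partial A_i$. It has bounded degree, and its edges have their ends in a countable compact set $\Sigma$. We claim that its components are finite.

Call a compact set \emph{long} if it contains arbitrarily long finite sequences of distinct points with consecutive differences among the numbers $\pm\alpha_i$. Up to translation, there are finitely many such sequences of each length. A long set therefore contains infinitely many translates of some sequence of each length, so its derivative is long. By compactness, a decreasing intersection of long sets is also long. If a component were infinite, then all $\Sigma^{(\gamma)}$ would be long, whereas they are eventually empty. This proves the claim.

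Let $X$ be the union of the components of the given points. In the sum
\[
\sum_{x\in X}\one_{A_i}(x+u)-\sum_{x\in X}\one_{A_i}(x-\alpha_i+u),
\]
the terms on the left with $x\in\partial A_i$ cancel the terms on the right with $x-\alpha_i\in\partial A_i$. All other terms are constant near $u=0$.
\end{proof}

\section{Proofs of the nonexistence results}\label{sec:non}

Part (i) of the next lemma is the stationary representation of \cite{Lee}. We include a short proof, since we also need part (ii).

\begin{lemma}[Ergodic representation]\label{lem:stationary}
Let $S\subset\T$ be a Borel set with a Riesz spectrum $\Gamma\subset\Z$. There are a projection-valued measure $\sE$ on $\T$, an orthogonal projection $Q$ on the same Hilbert space, a number $\rho<1$, and a set $G\subset\T$ of full measure such that
\begin{enumerate}
\item[(i)] $\|\sE(S-t)-Q\|\le\rho$ for all $t\in G$;
\item[(ii)] $\Theta=\{\theta:\sE(\{\theta\})\neq0\}$ is a subgroup of $\T$, and $\rank\sE(\{\theta\})=1$ for all $\theta\in\Theta$.
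\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded Borel function $b$ on $\T$, define $C_b$ on $\ell_2(\Z)$ by $C_b\hat f=\widehat{bf}$. For $\omega\in\{0,1\}^\Z$, let $Q_\omega$ be multiplication by $\omega$. Lemma~\ref{lem:projections}(a) gives $\rho:=\|C_{\one_S}-Q_{\one_\Gamma}\|<1$. Since $C_{\one_S}$ commutes with the shift and $\omega\mapsto Q_\omega$ is strongly continuous,
\begin{equation}\label{eq:hull}
\|C_{\one_S}-Q_\omega\|\le\rho
\end{equation}
for every $\omega$ in the closure of the shift orbit of $\one_\Gamma$. This compact set carries an ergodic invariant probability measure $\mu$. On $\mathcal K=L^2(\mu)$, let $Q$ be multiplication by $\omega_0$, and let $V=\int e(-\theta)\,d\sE(\theta)$ be composition with the shift $(\omega_n)\mapsto(\omega_{n+1})$. The eigenvalues of an ergodic transformation are simple and form a group \cite[Theorem~3.1]{Wal}, which is (ii).

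The formula $(\mathcal WF)_n=V^n\hat F(n)$ defines a unitary map from $L^2(\T;\mathcal K)$ onto $\ell_2(\Z;\mathcal K)=L^2(\mu;\ell_2(\Z))$. It carries the pointwise action of $Q$ to the action of $Q_\omega$ in the fiber over $\omega$. Put
\[
(A_bF)(t)=\int b(t+\theta)\,d\sE(\theta)\,F(t).
\]
For $b(t)=e(kt)$ we have $(A_bF)(t)=e(kt)V^{-k}F(t)$, so $(\mathcal WA_bF)_n=(\mathcal WF)_{n-k}$, that is, $\mathcal WA_b=C_b\mathcal W$. This identity and the measurability of $A_bF$ are preserved under linear combinations and, by dominated convergence, under bounded pointwise limits of $b$. They therefore hold for $b=\one_S$, and \eqref{eq:hull} gives $\|A_{\one_S}-Q\|\le\rho$. Testing on $F=\one_Jf$, with $J$ measurable and $f$ in a countable dense subset of $\mathcal K$, gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
By Lemma~\ref{lem:rounding}, we may regard $S$ as a subset of a short arc of $\T$ and apply Lemma~\ref{lem:stationary}. Its conclusion also holds for $\T\setminus S$ and $I-Q$, so we may assume that $S$ is closed.

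If $|\partial S|>0$, choose $t\in G\cap\partial S\subset S$ and points $t_k\in G\setminus S$ with $t_k\to t$. Let $0\ne v\in\ran\sE(\{0\})\subset\ran\sE(S-t)$. By Lemma~\ref{lem:projections}(a), there is $f\in\ran Q$ with $\sE(S-t)f=v$. The spectral measure of $f$ is then concentrated on the points $\theta$ with $\theta=0$ or $t+\theta\notin S$. For each of them, $t_k+\theta\notin S$ for large $k$. Hence $\sE(S-t_k)f\to0$, contrary to $\|\sE(S-t_k)f\|\ge(1-\rho)\|f\|>0$.

Finally, almost every point of a nowhere dense compact set belongs to its essential boundary.
\end{proof}

\begin{proposition}\label{prop:count}
Let $S\subset\R$ be a bounded set with countable boundary that admits a Riesz spectrum, and let $X\subset\partial S$ be finite. There are a finite set $Y\subset\partial S\setminus X$ and $\eps>0$ such that $\sigma_X(u)=\sum_{x\in X}\one_S(x+u)$ is almost everywhere constant on every open interval $J\subset(-\eps,\eps)$ with $(Y+J)\cap\partial S=\emptyset$.
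\end{proposition}

\begin{proof}
Again we pass to $\T$ and apply Lemma~\ref{lem:stationary}. Suppose that the statement fails, and let $Y_k$ be finite sets increasing to $\partial S\setminus X$. There are intervals $J_k\subset(-1/k,1/k)$ with $(Y_k+J_k)\cap\partial S=\emptyset$, and points $u_k,u_k'\in J_k$ with
\[
\sigma_X(u_k)\ne\sigma_X(u_k'),\qquad X+u_k\subset G,\qquad X+u_k'\subset G.
\]
The function $\one_S$ is continuous outside the countable set $\partial S$. Along a subsequence, $\one_S(\cdot+u_k)$ and $\one_S(\cdot+u_k')$ therefore converge everywhere, say to $\one_A$ and $\one_{A'}$. By the choice of $J_k$, the sets $A$ and $A'$ agree outside $X$. Moreover, $\#(A\setminus A')\ne\#(A'\setminus A)$. Splitting $X$ along the cosets of $\Theta$, we find $a\in X$ with
\begin{equation}\label{eq:index}
\#\big((A\setminus A')\cap(a+\Theta)\big)\ne\#\big((A'\setminus A)\cap(a+\Theta)\big).
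\end{equation}
The commuting projections $P=\sE(A-a)$ and $P'=\sE(A'-a)$ are the strong limits of $\sE(S-a-u_k)$ and $\sE(S-a-u_k')$, so both are within distance $\rho$ of $Q$. The two sides of \eqref{eq:index} are the ranks of $P(I-P')$ and $P'(I-P)$. This contradicts Lemma~\ref{lem:projections}(b).
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Take $X=\{a_1,\dots,a_m\}$. The points of $Y$ are isolated in $\partial S$, so the proposition applies to $J=(0,\eps)$ and $J=(-\eps,0)$ when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}(b)]
Suppose that there is a Riesz spectrum, and take $X=(\partial S)^{(\gamma)}=\{a\}$. The proposition shows that $\partial S-a$ is contained in $\bigcup_{y\in Y}(\partial S-y)$ near $0$. Taking derivatives of order $\gamma$, we find a point $y\in Y$ in $(\partial S)^{(\gamma)}$, which is impossible.
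\end{proof}

\section{Proofs of the existence results}\label{sec:ex}

For a bounded sequence $\tau$, let $T_\tau$ be the operator on $L^2(\T)$ given by $\widehat{T_\tau g}=\tau\hat g$. Let $\cM$ be the space of finitely supported complex measures on $\T$, acting on $L^2(\T)$ by convolution. For $\nu\in\cM$, put $\nu^*(A)=\overline{\nu(-A)}$, so that $\widehat{\nu^*}=\overline{\hat\nu}$.

Let $\cV$ be a closed subspace of $L^2(\T)$, let $O\subset\T$ be measurable, and let $\Gamma\subset\Z$. We say that a bounded operator $\Phi$ on $L^2(\T)$ \emph{solves} $(\cV,O)$ \emph{on} $\Gamma$ if
\[
\cV\times L^2(O)\longrightarrow\ell_2(\Gamma),\qquad(f,g)\longmapsto\widehat{(f+\Phi g)}\big|_\Gamma
\]
is an isomorphism. The first lemma explains the definition.

\begin{lemma}[Linearization]\label{lem:linear}
Let $S\subset\R$ have diameter less than $2$, and let $B$ and $O$ be the images in $\T$ of $S$ and $S\cap(S-1)$. If $\tau$ is a bounded \emph{real} sequence and $T_\tau$ solves $(L^2(B),O)$ on $\Gamma$, then $\{n+\eta\tau(n):n\in\Gamma\}$ is a Riesz spectrum for $S$ for all small $\eta>0$.
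\end{lemma}

\begin{proof}
The quotient map identifies $S\cap(S-1)$ with $O$ and the rest of $S$ with $B$. Every $h\in L^2(S)$ can be written uniquely as
\[
h=f+\frac{g-g(\cdot-1)}{2\pi i\eta},\qquad f\in L^2(S\setminus(S-1)),\quad g\in L^2(S\cap(S-1)).
\]
At $\lambda_n=n+\eta\tau(n)$ we have
\[
\hat h(\lambda_n)=\hat f(\lambda_n)+\frac{1-e(-\eta\tau(n))}{2\pi i\eta}\,\hat g(\lambda_n).
\]
The fraction is $\tau(n)+O(\eta)$. Expanding $e(-\eta\tau(n)x)$ in a power series shows that $\hat f(\lambda_n)-\hat f(n)$ has $\ell_2$ norm $O(\eta)\|f\|$, and likewise for $g$. Thus the map $(f,g)\mapsto(\hat h(\lambda_n))_{n\in\Gamma}$ converges in norm to an isomorphism as $\eta\to0$.
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduction}
Let $\cV,\cV'$ be closed subspaces of $L^2(\T)$, let $O'\subset O$, and let $\Psi$ be a bounded operator. Assume that $\Psi L^2(O')\subset\cV$, and that $(f,g)\mapsto f+\Psi g$ is an isomorphism from $\cV\times L^2(O\setminus O')$ onto $\cV'$. If $\Phi$ solves $(\cV',O')$ on $\Gamma$, then $\Psi+\eta\Phi$ solves $(\cV,O)$ on $\Gamma$ for all small $\eta>0$.
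\end{lemma}

Under the assumptions on $\Psi$ in this lemma, we say that $\Psi$ \emph{reduces} $(\cV,O)$ to $(\cV',O')$.

\begin{proof}
Write $g=g'+g''$ with $g'=\one_{O'}g$, and put $f'=f+\Psi g'+\Psi g''$. Then $(f,g)\mapsto(f',\eta g')$ is an isomorphism onto $\cV'\times L^2(O')$, and $\|g''\|\le C\|f'\|$ with $C$ independent of $\eta$. We have
\[
f+(\Psi+\eta\Phi)g=f'+\Phi(\eta g')+\eta\Phi g''.
\]
In the variables $(f',\eta g')$, the last term is a perturbation of norm $O(\eta)$.
\end{proof}

Our chains of reductions will end with a finite union of arcs. The next lemma treats this final stage, and it also allows us to make the multiplier real. Part (a) follows the triangular argument of \cite[Lemma~2]{KN}. Given $\beta\in\Q$ and $h'\ge0$, we put
\begin{equation}\label{eq:V}
\cV(F)=\{f\in L^2(F):f(\beta+u)=f(-\beta+u)\text{ for a.e. }|u|<h'\}.
\end{equation}
For $h'=0$ this is $L^2(F)$. The case $h'>0$ is needed only for symmetric sets.

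\begin{lemma}\label{lem:final}
Let $F\subset\T$ be a finite union of arcs, and let $K\subset\T$ be open with $|K\cup(-K)|>|F|$. There is $\Gamma\subset\Z$ such that
\begin{enumerate}
\item[(a)] $f\mapsto\hat f|_\Gamma$ is an isomorphism from $\cV(F)$ onto $\ell_2(\Gamma)$;
\item[(b)] for every $\nu\in\cM$ there is $\kappa\in\cM$, supported in $K$, such that $\hat\nu-\hat\kappa$ is real on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a large integer $q$ with $q\beta\in\Z$. There is $k\le q$ such that every coset of $\frac1q\Z$ in $\T$ has at most $k$ points in $F$ and at least $k$ points in $\pm K$. For $0\le l<k$ and $0\le x<1/q$, put
\[
f_l(x)=\sum_{j=0}^{q-1}f(x+j/q)\,e(-lj/q),
\]
so that $\hat f(n)=\int_0^{1/q}f_l(x)e(-nx)\,dx$ for $n\in q\Z+l$. Let $\cV_l$ consist of all $f\in\cV(F)$ with $f_0=\dots=f_{l-1}=0$. Since Vandermonde matrices are invertible, $\cV_k=\{0\}$.

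The space $\cV_l$ is defined by linear conditions on the vector $(f(x+j/q))_j$ that are piecewise constant in $x$. Hence $f\mapsto f_l$ maps $\cV_l$ onto $L^2(F_l)$, with kernel $\cV_{l+1}$, where $F_l\subset[0,1/q)$ is a finite union of intervals. By Theorem~\ref{thm:KN}, $F_l$ has a Riesz spectrum $\Gamma_l\subset q\Z+l$, taken empty if $F_l$ is null. For $\Gamma=\bigcup_{l<k}\Gamma_l$, the map in (a) is block triangular with invertible diagonal blocks.

For $x\in\T$, choose $k$ points $x+j/q$ in $\pm K$. Again by Vandermonde, some combination of the $k$ sequences $e(-nj/q)$ equals $1$ for $0\le n<k$, and hence on $\Gamma$. Thus $\hat\delta_x$ agrees on $\Gamma$ with the transform of a measure carried by those points. Consequently, every $\nu\in\cM$ satisfies $\hat\nu=\hat\nu_1+\overline{\hat\nu_2}$ on $\Gamma$, with $\nu_1,\nu_2\in\cM$ supported in $K$. Take $\kappa=\nu_1-\nu_2$.
\end{proof}

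We now describe the reductions in terms of sets. Let $B,O\subset\T$ have countable boundary. The \emph{exchange at} $\alpha\in\T$ replaces $(B,O)$ by
\[
B'=B\cup(O+\alpha),\qquad O'=O\cap(B-\alpha).
\]
In words, each point $u\in O$ moves to $u+\alpha$ if that position is vacant, and stays in $O$ otherwise. Clearly, $\delta_\alpha$ reduces $(L^2(B),O)$ to $(L^2(B'),O')$. If $B=-B$ and $O+\alpha$ is disjoint from its negative, the \emph{mirrored exchange} has the same $O'$ but $B'=B\cup\pm(O+\alpha)$. An exchange preserves the integral of $\one_B+\one_O$ and its class modulo $\cN$. A mirrored exchange does the same for $\one_B+\one_O+\one_{-O}$.

A \emph{port of radius} $r$ is a point $c\in\partial B$ at distance more than $2r$ from the rest of $\partial B$. It is a \emph{left} or \emph{right} port according as it is a left or right endpoint of an interval of $B$. Suppose that $O$ lies in a closed arc of length at most $r$ containing a point $u_0$. If $c$ is a left port, the exchange at $c-u_0$ moves exactly the part of $O$ to the left of $u_0$, and places it in $(c-r,c)$. A right port similarly removes the part to the right of $u_0$. We call such an exchange a \emph{cut}.

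\begin{proposition}\label{prop:stack}
Let $B\subset\T$ have countable boundary, with $\one_B\in\cN$, and let $c_0$ be a port of radius $r$. Let $O$ be an arc with $0<|O|\le r$. Then finitely many exchanges transform $(B,O)$ into $(F,\emptyset)$, where $F$ is a finite union of arcs. If $B=-B$, the same is true for mirrored exchanges.
\end{proposition}

\begin{proof}
We use transfinite induction on the rank $\gamma$ of $B$. If $\gamma=0$, one cut at $c_0$ removes all of $O$. Let $\gamma\ge1$, let $(\partial B)^{(\gamma)}=\{a_1,\dots,a_m\}$, and let $\mathcal A$ be the algebra of sets of rank less than $\gamma$. It suffices to reach a pair $(B',O')$ that satisfies the hypotheses, with $B'\in\mathcal A$.

\medskip
\noindent\textbf{Step 1}.~Preparation\\[1mm]
Put $\sigma(u)=\sum_j\one_B(a_j+u)$. Apply Lemma~\ref{lem:balance} to $\one_B$ and the points $a_j$. On each side of $0$, it expresses $\sigma(u)$ locally as a constant minus finitely many terms $\one_B(x+u)$ with $x\notin(\partial B)^{(\gamma)}$. Hence, for small $\eps>0$,
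\begin{equation}\label{eq:levels}
L_i=\{u\in(0,\eps):\sigma(u)\ge i\}\in\mathcal A,\qquad 1\le i\le m,
\end{equation}
and similarly on $(-\eps,0)$.

Choose $6m+1$ isolated points of $\partial B$ other than $\pm c_0$, no two of them negatives of each other: $3m$ left endpoints, $3m$ right endpoints, and one spare. Fix $w<r$ such that they are ports of radius $w$ and the $a_j$ are more than $2w$ apart. The arcs of radius $w$ around these ports and the $a_j$ are disjoint from each other and from $(c_0-r,c_0+r)$. By a cut at $c_0$, shorten $O$ to an arc of length $w_0\in(0,w/2]$.

\medskip
\noindent\textbf{Step 2}.~Stacking the right-hand sides\\[1mm]
We define $w_1,\dots,w_m$ successively. If $B\cap(a_j,a_j+w_{j-1})$ is null, put $w_j=w_{j-1}$ and skip round $j$ below. Otherwise, choose an interval
\[
J_j=(u_j,u_j+w_j)\subset(0,w_{j-1})\quad\text{with}\quad u_j>0,\quad a_j+J_j\subset B.
\]
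Then fix $\eps$ smaller than all $u_j$ and $w_j$, such that \eqref{eq:levels} holds. Set aside $m$ left ports $c_1,\dots,c_m$.

At the start of round $j$, the set $O$ is an arc of length $w_{j-1}$. Translating $O$ only changes the parameters of later exchanges, so we may take $O=(0,w_{j-1})$. The round has three parts.
\begin{enumerate}
\item Exchange at $a_j$. This fills $(a_j,a_j+w_{j-1})$, and leaves in $O$ those $u$ for which $a_j+u$ belonged to the original set $B$.
\item Exchange at $c_1-\eps,\dots,c_m-\eps$, in this order. Points $u>\eps$ stay in $O$, since $(c_i,c_i+w)$ is occupied. A point $u<\eps$ of $O$ moves to the first vacant position $c_i-\eps+u$. There is one, since the earlier rounds filled at most $j-1$ of these $m$ positions.
\item Cut at an unused left port and an unused right port, so that $O$ becomes $J_j$.
\end{enumerate}
After the last round, the occupied part of $(c_i-\eps,c_i)$ is $L_i+c_i-\eps$. Each $(a_j,a_j+\eps)$ is either full or empty.

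\medskip
\noindent\textbf{Step 3}.~Conclusion\\[1mm]
Repeat Step~2 with left and right interchanged, using the other $3m$ ports. If mirrored exchanges are used, omit this repetition: the set $\{a_1,\dots,a_m\}$ is symmetric, so the mirror images of the exchanges in Step~2 have already treated the left-hand sides. The mirrored exchanges are allowed and do not affect the description above, because the arcs $(a_j,a_j+w)$ and the arcs around the ports are disjoint from the negatives of all these arcs.

The resulting set $B'$ is a finite union of arcs, translates of the level sets from Step~1, and translates of sets $B\cap J$, where $J$ is a closed arc containing no $a_j$. Thus $B'\in\mathcal A$. The resulting set $O'$ is an arc with $0<|O'|\le w/2$, so $\one_{B'}\in\cN$. The spare point is a port of $B'$ of radius $w/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}(a)]
By Theorem~\ref{thm:KN}, we may assume that $\partial S$ is infinite. We use the open representative of $S$, translated so that $\inf S=-\sup S$.

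\medskip
\noindent\textbf{Step 1}.~Wrapping around the circle\\[1mm]
Choose $x,y\in S$ close to $\inf S$ and $\sup S$, respectively, with $x=-y$ if $S=-S$. Dilate so that $y-x=1$. Then $S$ has diameter $1+w$, and $w$ can be made as small as we wish. Let $B$ be the image of $S$ in $\T$, and put
\[
O=(S+\tfrac12)\cap(S-\tfrac12)\subset[-\tfrac w2,\tfrac w2].
\]
This set contains a neighborhood of $x+\frac12$. It is the translate of $S\cap(S-1)$ by $\frac12$, and this translation has the real multiplier $(-1)^n$. By Lemma~\ref{lem:linear}, it therefore suffices to solve $(L^2(B),O)$, on some $\Gamma$, by a real multiplier.

The periodization of $\one_S$ is $\one_B+\one_{O-1/2}$. Hence $|B|+|O|=|S|$, and equidecomposability gives $\one_B+\one_O\in\cN$. Before choosing $x$ and $y$, fix one left and five right isolated endpoints of $S$, other than $\inf S$ and $\sup S$. For small $w$, they are ports of $B$ of radius $2w$. Each remains a port of radius $w$ after cuts at the other ones or at their negatives.

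\medskip
\noindent\textbf{Step 2}.~The case $S\ne-S$\\[1mm]
Let $K=\{\alpha:\alpha+[-\frac w2,\frac w2]\subset S\}$. This is an open subset of $(-\frac12,\frac12)$, and $K+O\subset B$. Since $|S\cup(-S)|>|S|$, we have $|K\cup(-K)|>|S|$ if $w$ is small.

Two cuts turn $O$ into an arc, and Proposition~\ref{prop:stack} then leads to a pair $(F,\emptyset)$ with $|F|=|S|$. Take $\Gamma$ from Lemma~\ref{lem:final}, with $h'=0$. The zero operator solves $(L^2(F),\emptyset)$ on $\Gamma$. Going back through the exchanges by Lemma~\ref{lem:reduction}, we find $\nu\in\cM$ that solves $(L^2(B),O)$ on $\Gamma$. Take $\kappa$ from Lemma~\ref{lem:final}(b). Since $\kappa$ maps $L^2(O)$ into $L^2(B)$, the measure $\nu-\kappa$ is also a solution, and so is the real multiplier $\re(\hat\nu-\hat\kappa)$.

\medskip
\noindent\textbf{Step 3}.~The case $S=-S$: splitting $O$\\[1mm]
Now $B=-B$ and $O=-O\supset(-w_0,w_0)$ for some $0<w_0\le w/2$. The set $K$ of Step~2 is symmetric, hence too small. We will first replace $O$ by two short arcs away from $0$, using real multipliers only.

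Let $c$ be a right port and $0\le r\le w/2$. For $u\in O$, both points $u\pm(c-r)$ lie in $B$ if $|u|<r$, and exactly one of them does if $|u|>r$. Hence $\delta_{c-r}+\delta_{r-c}$ reduces $(L^2(B),O)$ to $(L^2(B'),O\cap(-r,r))$, where
\[
B'=B\cup\pm\big((O\cap(r,\tfrac w2))+c-r\big).
\]
This \emph{symmetric cut} has a real multiplier and preserves $\one_B+\one_O$ modulo $\cN$. Apply it with $r=w_0$, and call the new pair $(B_1,(-w_0,w_0))$. If $\partial B_1$ is finite, a second symmetric cut with $r=0$ and Theorem~\ref{thm:KN} finish the proof.

Otherwise, choose a gap $W$ of $B_1$ with isolated endpoints and length less than $w_0$, whose closure avoids $0$ and $\frac12$. Write $W=(\beta-h',\beta+h)$ with $\beta\in\Q$ and $0<h'\le h$. We take $\beta$ so close to the midpoint that, for small $\eps>0$, the arc $\beta+[-h-\eps,h+\eps]$ lies in $B_1\cup\overline W$ and is disjoint from its negative. A symmetric cut with $r=h+\eps<w_0$ at a second right port $c$ gives the pair
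\[
B_2=B_1\cup\pm[c,c+w_0-h-\eps),\qquad O_2=(-h-\eps,h+\eps).
\]
Put $B_3=B_2\cup\pm W$ and $J=(h,h+\eps)$, and define $\cV(\cdot)$ by \eqref{eq:V}.

We claim that $\Psi=\delta_\beta+\delta_{-\beta}$ reduces $(L^2(B_2),O_2)$ to $(\cV(B_3),\pm J)$. It maps $L^2(\pm J)$ into $L^2(B_2)$. For $g\in L^2(-h,h)$, the function $\Psi g$ lies in $L^2(B_3)$, and its restrictions to $W$ and $-W$ are translates of $g|_{(-h',h)}$ and $g|_{(-h,h')}$. These restrictions determine $g$, and they are arbitrary apart from the relation in \eqref{eq:V}. This proves the claim. It remains to solve $(\cV(B_3),\pm J)$ by a real multiplier.

\medskip
\noindent\textbf{Step 4}.~The case $S=-S$: mirrored exchanges\\[1mm]
Let $K=\{\alpha:\alpha+\overline J\subset B_2\}$. As $\eps$ decreases to $0$, the open set $B_2$ increases to a set $B_*$ with $|B_*|=|B_2|+2\eps$, and $K$ increases to $B_*-h$. For each of the three unused right ports $c'$, the arc $(c'-h,c'+h)$ lies in $(B_*+h)\setminus(B_*-h)$. Hence $|(B_*-h)\cup(B_*+h)|\ge|B_*|+6h$, and we can fix $\eps$ so that
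\[
|K\cup(-K)|>|B_*|+4h\ge|B_3|+2\eps.
\]
By Proposition~\ref{prop:stack}, mirrored exchanges lead from $(B_3,J)$ to a pair $(F,\emptyset)$, where $|F|=|B_3|+2\eps$. Take $\Gamma$ from Lemma~\ref{lem:final}.

For $\nu\in\cM$, put
\[
\Phi_\nu g=\nu*(\one_Jg)+\nu^**(\one_{-J}g).
\]
Consider one of the mirrored exchanges, say from $(\tilde B,\tilde O)$ to $(\tilde B',\tilde O')$ at $\alpha$. If $J+\alpha$ meets $\pm W$, then $J+\alpha\subset B_3$, so the exchange changes nothing and can be omitted. Otherwise, $\Phi_{\delta_\alpha}$ reduces $(\cV(\tilde B),\pm\tilde O)$ to $(\cV(\tilde B'),\pm\tilde O')$. Since $\nu\mapsto\Phi_\nu$ is linear over $\R$, Lemma~\ref{lem:reduction} gives $\nu\in\cM$ such that $\Phi_\nu$ solves $(\cV(B_3),\pm J)$ on $\Gamma$.

Take $\kappa$ from Lemma~\ref{lem:final}(b). The operator $\Phi_\kappa$ maps $L^2(\pm J)$ into $L^2(B_2)\subset\cV(B_3)$, so $\Phi_{\nu-\kappa}$ is also a solution. On $\Gamma$, the transforms of $\nu-\kappa$ and $(\nu-\kappa)^*$ both equal $\tau=\re(\hat\nu-\hat\kappa)$. Thus $T_\tau$ is the required real solution.
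\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Decrease $\eps$ so that the intervals $(a_j-\eps,a_j+\eps)$ are disjoint. Outside them, $S$ is a finite union of intervals. Let $\sigma=k$ on $(0,\eps)$. For $1\le i\le k$, let $A_{ij}$ be the set of $u\in(0,\eps)$ such that $j$ is the $i$th smallest index with $a_j+u\in S$. These sets have countable boundary. For fixed $j$ they partition $(S-a_j)\cap(0,\eps)$, and for fixed $i$ they partition $(0,\eps)$. The left-hand sides are treated in the same way. Thus $S$ is equidecomposable with an interval, and Theorem~\ref{thm:countable}(a) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We will construct disjoint sets $O,H\subset(0,1)$ and a bounded real sequence $\tau$ such that
\begin{equation}\label{eq:toeplitz}
\one_HT_\tau:L^2(O)\longrightarrow L^2(H)\quad\text{is an isomorphism.}
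\end{equation}
Then $T_\tau$ solves $(L^2(\T\setminus H),O)$ on $\Z$, and by Lemma~\ref{lem:linear} the set
\[
S=([0,1)\setminus H)\cup(O+1)
\]
admits a Riesz spectrum. The idea is that one bounded multiplier can perform infinitely many different translations, if they use disjoint sets of frequencies. To concentrate a function on a sparse set of frequencies, we spread it gradually over longer and longer arithmetic progressions.

\medskip
\noindent\textbf{Step 1}.~The multiplier\\[1mm]
Let $M$ be a large integer. For $k\ge1$, put
\[
Z_k=\big(\Z\cap[2^{k-1},2^k)\big)+M4^k\Z,\qquad\Omega_k=Z_k\setminus\bigcup_{j<k}Z_j.
\]
The sets $\Omega_k$ are disjoint, and $\Omega_k$ has period $M4^k$. For $j<k$, the set $Z_j$ has at most $2^{k-1-j}/M$ points in $[2^{k-1},2^k)$. Hence $\Omega_k$ has at least $2^{k-1}(1-1/M)$ points there. We have $8M\one_{\Omega_k}=\hat\kappa_k$ for a measure $\kappa_k$ carried by the multiples of $1/(M4^k)$. At such a multiple $x$ with $|x|\le2^{1-k}/M$,
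\begin{equation}\label{eq:kappa}
\kappa_k(\{x\})=\frac8{4^k}\sum_{n\in\Omega_k\cap[2^{k-1},2^k)}e(nx)=\frac4{2^k}\big(1+O(1/M)\big),
\end{equation}
with an absolute implied constant.

Choose $b\in(\frac13,\frac12)$ and numbers $\xi$, $x_k$, $y_k$ ($k\ge0$), $u_p$, $v_p$ ($p\ge1$) in $(0,\frac1{10})$. We require that all of them, together with $1$, are linearly independent over $\Q$, and that
\[
u_p,\ v_p,\ x_{2k},\ y_{2k+1}\to0,\qquad x_{2k+1},\ y_{2k}\to\xi.
\]
The sets $D_k=\{x_k-x_{k-1},\ y_{k-1}-y_k,\ y_k+v_k-x_k-u_k\}$, $k\ge1$, accumulate only at $\pm\xi$. Define
\[
\tau(n)=2\re\Big(e(-bn)+8M\sum_{k\ge1}\one_{\Omega_k}(n)\sum_{d\in D_k}e(-(b+d)n)\Big).
\]
This sequence is real and bounded. Let $\tau_r$ be obtained by keeping only the terms with $k\le r$. It is the transform of a measure in $\cM$, whose mass at any given $t\in\T$ is independent of $r$ for large $r$. We denote this mass by $c(t)$. By linear independence,
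\[
c(b+z)=\one_{\{0\}}(z),\qquad c(b+d+z)=\kappa_k(\{z\})\qquad(z\in\Q/\Z,\ d\in D_k),
\]
and $c$ vanishes outside these points and their negatives.

\medskip
\noindent\textbf{Step 2}.~The action between short arcs\\[1mm]
Let $I_\ell=(-\ell,\ell)$. We claim that if $t\notin\{\pm b\pm\xi\}+\Q$, then for every $x$,
\begin{equation}\label{eq:local}
\big\|\one_{x+t+I_\ell}\,(T_\tau-c(t)\delta_t)\,\one_{x+I_\ell}\big\|\longrightarrow0\quad\text{as }\ell\to0.
\end{equation}
For a bounded sequence $\psi$, put
\[
\mathfrak m(\psi)=\limsup_{N\to\infty}\ \sup_{j\in\Z}\Big|\frac1N\sum_{n=j}^{j+N-1}\psi(n)e(nt)\Big|.
\]
We first show that $\mathfrak m(\tau-\tau_r)=O(2^{-r})$. Fix $r$, let $R>r$, and let $\chi$ be the characteristic function of $\Z\setminus\bigcup_{k\le r}Z_k$. Put $\psi(n)=16M\re\sum_{d\in D_k}e(-(b+d)n)$, where $k$ is the least index greater than $R$ with $n\in Z_k$; if there is none, put $\psi(n)=0$. Then $\tau-\tau_r=\chi\psi$ outside the periodic set $\bigcup_{r<k\le R}Z_k$, whose density is at most $2^{-r}/M$.

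On each block $[j2^R,(j+1)2^R)$, the index $k$ is constant. There $\chi\psi$ is zero or a trigonometric polynomial with frequencies in $\pm(b+D_k)+\frac1{M4^r}\Z$, and the number and size of its coefficients are bounded in terms of $r$ and $M$. For large $R$, the distance from $t$ to these frequencies is bounded below independently of $R$. Summing geometric series on each block gives $\mathfrak m(\chi\psi)\to0$ as $R\to\infty$. This proves the estimate.

For large $r$ we have $\mathfrak m(\tau_r-c(t)\hat\delta_t)=0$. It follows that the averages of $\phi(n)=\tau(n)e(nt)-c(t)$ over $N$ consecutive integers tend to $0$ uniformly. The norm in \eqref{eq:local} equals $\|\one_{I_\ell}T_\phi\one_{I_\ell}\|$. Replacing $\phi$ by $\phi(\cdot+j)$ conjugates this operator by multiplication by $e(j\,\cdot)$, and so changes it by at most $4\pi j\ell\|\phi\|_\infty$. Average over $0\le j<N$, let $\ell\to0$, and then let $N\to\infty$. This gives \eqref{eq:local}.

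\medskip
\noindent\textbf{Step 3}.~Finite chains\\[1mm]
Let $C_k=\{j/(M4^k):0\le j<2^k\}$. For $p\ge1$, define $2p+2$ finite subsets of $(0,\frac14)$ by
\[
X_{p,k}=x_k+u_p+C_k,\qquad X_{p,2p+1-k}=y_k+v_p+C_k\qquad(0\le k\le p).
\]
The first and the last of them are single points. Put
\[
X_p=\bigcup_{i=0}^{2p}X_{p,i},\qquad Y_p=b+\bigcup_{i=1}^{2p+1}X_{p,i},\qquad A_p=\big(c(y-x)\big)_{y\in Y_p,\,x\in X_p}.
\]
By Step~1, the square matrix $A_p$ has only two kinds of nonzero blocks. The block from $X_{p,i}$ to $b+X_{p,i}$ is the identity, for $1\le i\le2p$. The block from $X_{p,i}$ to $b+X_{p,i+1}$, for $0\le i\le2p$, has all its entries as in \eqref{eq:kappa}, where $2^k$ is the size of the larger of the two sets. Thus $A_p$ is within $O(1/M)$ in norm of the matrix $A_p^0$ in which these entries equal $4/2^k$, uniformly in $p$.

On vectors with mean zero on each $X_{p,i}$, the matrix $A_p^0$ acts as the translation by $b$. Let $\zeta_i$ and $\zeta_i'$ be the positive constant unit vectors on $X_{p,i}$ and $b+X_{p,i}$. Then
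\[
A_p^0\zeta_0=\theta_0\zeta_1',\qquad A_p^0\zeta_i=\theta_i\zeta_{i+1}'+\zeta_i'\quad(1\le i\le2p),\qquad\theta_i\in\{2\sqrt2,4\}.
\]
This is a weighted shift with weights at least $2$, plus a contraction. Hence $A_p^0$ is bounded below by $1$. We fix $M$ so large that $\|A_p^{-1}\|\le2$ for all $p$.

\medskip
\noindent\textbf{Step 4}.~Thickening the chains\\[1mm]
We put $O=\bigcup_pO_p$ and $H=\bigcup_pH_p$, where
\[
O_p=X_p+(0,\ell_p),\qquad H_p=Y_p+(0,\ell_p),
\]
and $\ell_p$ decreases to $0$ rapidly enough, as follows.

Let $\tilde X_p$ and $\tilde Y_p$ be the closures of $\bigcup_{p'>p}X_{p'}$ and $\bigcup_{p'>p}Y_{p'}$. The accumulation points of $\tilde X_p$ and $\tilde Y_p-b$ lie in
\[
\Sigma=\{0,\xi\}\cup\bigcup_{k\ge0}\big(\{x_k,y_k\}+C_k\big),
\]
so these compact sets are countable. Let $(x,y)$ lie in $X_p\times\tilde Y_p$ or in $\tilde X_p\times Y_p$. As a rational combination of our parameters, $y-x$ involves exactly one of $u_p$ and $v_p$. Hence $c(y-x)=0$, and \eqref{eq:local} applies with $t=y-x$.

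Fix $x\in X_p$ and $\delta>0$. Apply \eqref{eq:local} at the $i$th point of $\tilde Y_p$ with tolerance $2^{-i}\delta$, and pass to a finite subcover. We obtain $\|\one_{\tilde Y_p+I_\ell}T_\tau\one_{x+I_\ell}\|\le\delta$ for small $\ell$. The same argument applies to $y\in Y_p$ and $\tilde X_p$. Moreover, \eqref{eq:local} applies to every $t\in Y_p-X_p$. We can therefore choose $\ell_p$ so small that, whatever the later and smaller lengths are, each of the operators
\[
\sum_{p'>p}\one_{H_{p'}}T_\tau\one_{O_p},\qquad\sum_{p'>p}\one_{H_p}T_\tau\one_{O_{p'}},\qquad\one_{H_p}T_\tau\one_{O_p}-A_p\otimes I_{L^2(0,\ell_p)}
\]
has norm at most $2^{-p-3}$. Since $X_p\cap\tilde X_p=Y_p\cap\tilde Y_p=\emptyset$, we can also make all the intervals disjoint, with $O\subset(0,\frac14)$ and $H\subset(\frac13,\frac34)$. Finally, we require that the sets
\[
G_1=\bigcup_p(u_p,u_p+\ell_p),\qquad G_2=\bigcup_p(v_p,v_p+\ell_p)
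\]
are disjoint. The operator in \eqref{eq:toeplitz} is then within $3/8$ of $\bigoplus_pA_p\otimes I$, whose inverse has norm at most $2$. This proves \eqref{eq:toeplitz}. Since $\Sigma^{(1)}=\{0,\xi\}$, the set $(\partial S)^{(2)}$ is finite.

By construction, $O=A\cup(x_0+G_1)$ and $H=(A+b)\cup(b+y_0+G_2)$ are disjoint unions with the same set $A$, which has countable boundary. Moving the piece $A+1$ of $S$ to $A+b$ gives
\[
S'=\big([0,1)\setminus(b+y_0+G_2)\big)\cup(1+x_0+G_1).
\]
Its boundary has the two accumulation points $b+y_0$ and $1+x_0$. The function \eqref{eq:sigma} equals $1+\one_{G_1}-\one_{G_2}$ near $0$, so $S'$ has no Riesz spectrum by Theorem~\ref{thm:main}. By Theorem~\ref{thm:countable}(a), $S'$ is not equidecomposable with an interval, and hence neither is $S$. \qed

\section{Concluding remarks}\label{sec:conclusion}

Some restriction on the pieces in Theorem~\ref{thm:countable}(a) is necessary. By a theorem of Marks and Unger \cite{MU}, two bounded Borel subsets of $\R$ of equal positive measure, whose topological boundaries have upper box dimension less than $1$, can be translated into each other using finitely many Borel pieces. This applies to an interval and the dyadic set $\bigcup_{n\ge0}[4^{-n}/2,4^{-n})$ of \cite{Lee}, which has no Riesz spectrum.

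We have not characterized all bounded countable unions of intervals with Riesz spectra. Theorems~\ref{thm:main} and~\ref{thm:fat} decide the question when the boundary has finitely many accumulation points or positive measure. For the other countable boundaries, Theorem~\ref{thm:countable}(a) and Proposition~\ref{prop:count} give a sufficient and a necessary condition, and we do not treat uncountable boundaries of measure zero. Theorem~\ref{thm:example} shows that a full characterization for countable boundaries cannot be expressed through invariants of equidecomposability.

\end{document}
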